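# Disorder-induced mixing of polarizations in amorphous solids at arbitrary elastic contrast. Exact weight and line shape of the transverse feature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The longitudinal spectrum of many glasses contains a secondary feature near the frequency of transverse sound. Random Media Theory has described this mixing of polarizations by truncating an expansion in the strength of the disorder, which in glasses is not small. We expand instead in the variation of the shear modulus over the distance probed by the measurement. The result is an explicit approximation to the averaged Green function, with an error bound that holds at every wavevector and any finite contrast. From it we derive the exact short-wavelength law of the mixing in continuous media. For exponential correlations of range $a$, the weight of the feature decays as $1/(qa)$, and its shape is a logarithmic peak averaged over the local shear moduli. For two-phase media we prove a dynamic Porod law, in which the microstructure enters only through the specific surface. No approximation built on the mean and covariance of the modulus alone can describe both kinds of media.

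---

A sound wave in a glass has a definite polarization only when its wavelength is long. At wavevectors $q$ of a few nm$^{-1}$, inelastic X-ray spectra and simulations of disordered systems show an additional excitation in the longitudinal dynamic structure factor $S_L(q,\omega)$, close to the transverse frequency [1,2]. In Random Media Theory (RMT) the glass is an elastic continuum whose moduli fluctuate with correlation length $a$. The self-consistent Born approximation to this model accounts for the Rayleigh anomalies at $qa\ll1$ [3].

Izzo *et al.* [1,4] extended RMT to the mixing of polarizations through a Generalized Born Approximation (GBA), which adds an approximate next-order term to the Born self-energy. The GBA reproduces their spectra of an ionic glass, where the secondary feature is seen for $qa\gtrsim5$. The fitted variance of the shear modulus is, however, 0.4 times its squared mean, and the omitted orders have no reason to decrease with $q$. Work on polycrystals has produced spectral functions [5], closed forms [6] and a better choice of expansion variable [7], but at short wavelength it also rests on a Born-type truncation. To our knowledge, the weight and shape of the transverse feature have not been determined beyond weak disorder.

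We determine them here. The small parameter is the increment of the modulus over a few wavelengths. For a continuous medium it vanishes at large $qa$, however strong the disorder.

Several ingredients have precedents. At short wavelength a spectral function tends to the distribution of local frequencies. This limit and its gradient corrections are known for matter waves in smooth potentials [8], and the same picture underlies the grain-velocity estimate of Ref. [6]. The mixing is absent from this limit, and a gradient expansion is unavailable for exponential correlations, since the modulus is then not differentiable. Terms proportional to interface area are known in static scattering [9], in diffusion [10] and in eigenvalue counting [11]. Our two-phase law is their counterpart for the elastic spectrum at given wavevector.

Section I states the results and Sec. II discusses their consequences. Section III concludes. The proofs are in Appendices A–C.

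## I. Results

### A. Local Born Approximation and its error

*a. The random medium.* The mass density is one. The shear modulus $\mu(\mathbf r)$ is a jointly measurable, stationary and statistically isotropic random field with values in a compact interval $I$. Where $\mu=m$, the elastic tensor acts on a strain $\Theta$ as
$$
C_m\Theta=(\lambda_0+\gamma m)(\operatorname{tr}\Theta)\mathbf 1+2m\Theta . \tag{1}
$$
We assume that $C_m$ is positive definite for all $m\in I$. The width of $I$ is otherwise arbitrary. The model of Ref. [1] has $\gamma=0$, and $\gamma=-2/3$ gives a constant bulk modulus. The longitudinal modulus is $M_m=\lambda_0+(2+\gamma)m$, with minimum $M_-$ on $I$. Brackets denote the ensemble average.

*b. The averaged Green function.* We use the coordinate $\mathbf x=q\mathbf r$, so that the wavevector becomes a unit vector $\mathbf n$, and we write $\mu(\mathbf x)$ for the rescaled field. Let $\mathcal E$ be the symmetrized gradient and $H=\mathcal E^*C_\mu\mathcal E$. Let $f=\mathbf e\,e^{i\mathbf n\cdot\mathbf x}$, with the unit vector $\mathbf e$ parallel (L) or orthogonal (T) to $\mathbf n$.

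Through its quadratic form, $H$ is self-adjoint on stationary fields multiplied by $e^{i\mathbf n\cdot\mathbf x}$, with scalar product $\langle\bar u\cdot v\rangle$. The averaged Green function is
$$
G(z)=\langle\bar f\cdot(H-z)^{-1}f\rangle=\int\frac{\nu_q(ds)}{s-z}. \tag{2}
$$
The probability measure $\nu_q$ is the current spectrum in the variable $s=\omega^2/q^2$. In the normalization of Ref. [1], $S(q,\omega)=\omega^{-1}d\nu_q/ds$.

We take $z$ in a fixed bounded set, with $0<\eta=|\operatorname{Im}z|\le1$. Thus $\eta$ is the width of a Lorentzian resolution in $s$. Constants $K$ and $\theta$ depend only on this set and on $\lambda_0,\gamma,I$, and $N$ denotes a numerical exponent. The values of $K$ and $N$ may change from line to line.

For the homogeneous medium $\mu\equiv m$, Eq. (2) gives $g_m=(M_m-z)^{-1}$ for L and $g_m=(m-z)^{-1}$ for T. Set $B=\partial_mC_m$ and $\sigma=B\,\mathrm{sym}(\mathbf e\otimes\mathbf n)$. Let $\Pi_m(\mathbf x)$ be the kernel with Fourier transform
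$$
\hat\Pi_m(\mathbf k)=\sigma\mathbf k\cdot\left[\frac{\hat{\mathbf k}\hat{\mathbf k}}{M_mk^2-z}+\frac{\mathbf 1-\hat{\mathbf k}\hat{\mathbf k}}{mk^2-z}\right]\sigma\mathbf k . \tag{3}
$$

*c. The Local Born Approximation.* We define the Local Born Approximation (LBA) by
$$
G_{\rm LBA}=\langle g_{\mu(0)}\rangle-\frac12\int d^3x\,e^{i\mathbf n\cdot\mathbf x}\left\langle[\mu(\mathbf x)-\mu(0)]^2\,g_{\mu(0)}^2\,\Pi_{\mu(0)}(\mathbf x)\right\rangle . \tag{4}
$$
Its only input is the joint distribution of the modulus at two points. Its accuracy is governed by
$$
X=\sup_{\mathbf x}\,e^{-\theta\eta|\mathbf x|}\,|\mu(\mathbf x)-\mu(0)| , \tag{5}
$$
the variation of the modulus over the physical length $1/(\eta q)$.

**Result 1.** *Suppose that $\langle[\mu(\mathbf r)-\mu(0)]^2\rangle/r$ is integrable in $r$ near zero. There are $K,\theta>0$ such that, for both polarizations and every $q$,*
$$
|G(z)-G_{\rm LBA}(z)|\le K\,\frac{\langle X^3\rangle}{d^2\eta^2},\qquad d=\min_{m\in I}|g_m(z)|^{-1}\ge\eta . \tag{6}
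$$

### B. Mixing of polarizations in the longitudinal spectrum

From now on $\mathbf e=\mathbf n$. We call $s<M_-$ the *window*. No region of the medium supports a longitudinal plane wave of wavevector $q$ at these frequencies. The weight $W(q)=\nu_q([0,s_0])$, for $0<s_0<M_-$, therefore measures the secondary feature without any fitting model.

*a. A bound at every wavevector.* The covariance alone limits this weight.

**Result 2.** *For every $q$,*
$$
W(q)\le\frac{K\Delta^2}{(1-s_0/M_-)^4},\qquad \Delta^2=\int d^3x\,\frac{e^{-|\mathbf x|}}{8\pi|\mathbf x|}\,\langle[\mu(\mathbf x)-\mu(0)]^2\rangle . \tag{7}
$$
*For the covariance $\epsilon^2e^{-r/a}$, one has $\Delta^2=\epsilon^2(1+2qa)/(1+qa)^2$.*

*b. Continuous media.* We say that the medium has roughness exponent $h\in(0,1]$ if
$$
\Big\langle\sup_{|\mathbf r|\le\ell}|\mu(\mathbf r)-\mu(0)|^4\Big\rangle\le\text{const}\,(\ell/a)^{4h}\quad\text{for all }\ell>0, \tag{8}
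$$
and if there is a finite measure $D$ on $I$ such that, for every continuous $\psi$,
$$
\lim_{r\to0}\,(a/r)^{2h}\left\langle\psi(\mu(0))\,[\mu(\mathbf r)-\mu(0)]^2\right\rangle=\int\psi(m)\,D(dm). \tag{9}
$$
Thus $D$ is the distribution of the modulus weighted by its local roughness. An exponential covariance corresponds to $h=1/2$.

For $J=L,T$, let $k_J=\sqrt s/c_J$, where $c_L^2=M_m$ and $c_T^2=m$. For $h<1$ define
$$
\rho_J(s;m)=\frac{\pi\Lambda_h\,k_J^3}{c_J^2\,(M_m-s)^2}\int_{-1}^1\frac{A_J(\xi)\,d\xi}{(1+k_J^2-2k_J\xi)^{h+3/2}}, \tag{10}
$$
with
$$
A_L=(\gamma+2\xi^2)^2,\qquad A_T=4\xi^2(1-\xi^2),\qquad \Lambda_h=\frac{\Gamma(2+2h)\sin\pi h}{4\pi^2}.
$$
For $h=1$ define $\rho_L=0$ and $\rho_T=8\,\delta(s-m)/(M_m-m)^2$.

**Result 3.** *Assume (8) and (9). Let $\varphi$ be real and smooth, with compact support in the window. As $qa\to\infty$,*
$$
(qa)^{2h}\int\varphi\,d\nu_q\to\int D(dm)\int_0^\infty ds\,\varphi\,(\rho_T+\rho_L). \tag{11}
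$$
*The filtered displacement $u_\varphi=\varphi(H)f$ satisfies*
$$
\begin{aligned}
(qa)^{2h}\langle|\nabla\times u_\varphi|^2\rangle&\to\int D(dm)\int_0^\infty ds\,\varphi^2k_T^2\,\rho_T,\\
(qa)^{2h}\langle|\nabla\cdot u_\varphi|^2\rangle&\to\int D(dm)\int_0^\infty ds\,\varphi^2k_L^2\,\rho_L .
\end{aligned} \tag{12}
$$

Since the measures are positive, Eq. (11) also gives the limit of $(qa)^{2h}W(q)$ whenever the limiting measure has no atom at $s_0$.

*c. Two-phase media.* Now let $\mu$ take two values $\mu_1$ and $\mu_2$. Equation (1) covers any two isotropic phases of equal density and different shear moduli. We assume only that the interface has finite mean area $s_V$ per unit volume, in the sense of sets of finite perimeter. The increments are no longer small, and the interface must be treated to all orders.

Let $\xi$ be the cosine of the angle between $\mathbf n$ and the interface normal, and let $p=\sqrt{1-\xi^2}$. For $j=1,2$ write $M_j=M_{\mu_j}$ and $g_j=g_{\mu_j}$, and set
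$$
\varsigma_j=(-1)^j,\quad \alpha_j=\sqrt{p^2-z/M_j},\quad\beta_j=\sqrt{p^2-z/\mu_j},\quad Q_j=p^2-\alpha_j\beta_j .
$$
The roots have positive real part. Define
$$
Z_j=\frac1{Q_j}\begin{pmatrix}z\alpha_j&i\varsigma_jp\,(z-2\mu_jQ_j)\\-i\varsigma_jp\,(z-2\mu_jQ_j)&z\beta_j\end{pmatrix},\qquad
\mathbf v_\pm=\sum_j\frac{z\,(p,\,\mp i\varsigma_j\beta_j)}{M_jQ_j(\alpha_j\mp i\varsigma_j\xi)} . \tag{13}
$$
The $Z_j$ are the classical surface impedance matrices [12]. With the dot denoting the bilinear product, let
$$
b(z,\xi)=\mathbf v_-\cdot(Z_1+Z_2)^{-1}\mathbf v_+-\sum_j\frac{z\,g_j^2}{Q_j}\,(\alpha_jp^2+\beta_j\xi^2). \tag{14}
$$

**Result 4 (dynamic Porod law).** *For volume fractions $\phi_1,\phi_2$, as $q\to\infty$,*
$$
G(z)=\phi_1g_1+\phi_2g_2+\frac{s_V}{2q}\int_{-1}^1b(z,\xi)\,d\xi+o(1/q). \tag{15}
$$
*For $\varphi$ as in Result 3,*
$$
q\int\varphi\,d\nu_q\to\frac{s_V}{2\pi}\lim_{\eta\downarrow0}\int ds\,\varphi(s)\int_{-1}^1\operatorname{Im}b(s+i\eta,\xi)\,d\xi . \tag{16}
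$$

## II. Discussion

The functions (10) are golden-rule integrals, and for $\gamma=0$ their angular factors are those of Ref. [1]. Result 3 shows that their average over $D$ is exact at finite contrast. Equation (12) identifies the two terms: $\rho_T$ is carried by rotational motion and $\rho_L$ by compression. In Ref. [1] the feature was attributed to mixing by removing one term of an approximate self-energy. Here the attribution is a property of the exact displacement field.

For $h=1/2$ the angular integral is elementary. With $k=\omega/(q\sqrt m)$ and $y=(1+k^2)/2k$,
$$
\rho_T=\frac{k}{2\pi m\,(M_m-s)^2}\left[4y(2y^2-1)\ln\left|\frac{1+k}{1-k}\right|-8y^2+\frac43\right]. \tag{17}
$$
Each local modulus contributes a logarithmic peak at its own transverse frequency, on top of the regular background $\rho_L$.

Exponential correlations are a marginal case. The endpoint $\xi=1$ of Eq. (10) gives a divergence $|1-k|^{1-2h}$ for $1/2<h<1$ and a finite value for $h<1/2$. For a differentiable medium with $h=1$ and $I$ inside the window, the whole feature is transverse. Its weight is asymptotically
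$$
\frac{8}{3q^2}\left\langle\frac{|\nabla_{\mathbf r}\mu|^2}{(M_\mu-\mu)^2}\right\rangle . \tag{18}
$$
For each $h$, the curves $q^{2h}\omega S_L$ collapse in the window when plotted against $\omega/q$ at fixed relative resolution. The decay of the weight therefore measures the roughness of the elastic heterogeneity.

A continuous medium with exactly the covariance $\epsilon^2e^{-r/a}$ of Ref. [1] is
$$
\mu(\mathbf r)=\bar\mu+\sqrt2\,\epsilon\cos[\mathcal W(\mathbf r)+\vartheta]. \tag{19}
$$
Here $\mathcal W$ is Lévy's Brownian field with $\langle\mathcal W(\mathbf r)^2\rangle=2r/a$, and $\vartheta$ is an independent uniform phase. Brownian scaling gives (8) with $h=1/2$, and expanding the cosine gives
$$
D(dm)=\frac2\pi\sqrt{2\epsilon^2-(m-\bar\mu)^2}\,dm .
$$
For this medium the error of the LBA is $O((qa)^{-3/2})$ at fixed resolution.

The parameters of Ref. [1], $\epsilon^2/\bar\mu^2=0.4$ and $c_T/c_L=0.52$, are admissible in Eq. (19). They give $\max\mu\approx1.89\bar\mu$ and $M_-\approx1.91\bar\mu$, so all local transverse frequencies lie in the window. For small $\epsilon$, Eq. (17) gives the limiting density
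$$
\frac{4\epsilon^2\ln(\bar\mu/\epsilon)}{\pi\bar\mu\,(M_{\bar\mu}-\bar\mu)^2}+O(\epsilon^2)
$$
at $s=\bar\mu$, against $O(\epsilon^2)$ at any other fixed $s$ in the window. A true secondary maximum then exists, but its contrast with the background is only logarithmic.

Two-phase media can have the same covariance. Every such medium has finite specific surface $s_V=4\phi_1\phi_2/a$ [9,13], so Result 4 applies to all of them. One example assigns the values $\bar\mu\pm\epsilon$, independently and with equal probability, to the cells of a Poisson tessellation by planes [14].

This example and Eq. (19) share their mean and covariance. As $qa\to\infty$, however, the spectrum of the first tends to two lines and that of the second to an arcsine distribution. The Born approximation, its self-consistent version and the GBA each predict one spectrum for both media. Each therefore has an error that does not vanish for at least one of them. Equations (15) and (4) describe the two media with errors $o(1/qa)$.

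The LBA also contains ordinary perturbation theory. Let $\mu-\bar\mu$ be $\epsilon$ times a fixed bounded field, and let $P$ be the power spectrum of $\mu(\mathbf x)-\bar\mu$. Since $\frac12\partial_m^2g_m=g_m^2\hat\Pi_m(\mathbf n)$, Eq. (4) becomes
$$
g_{\bar\mu}+g_{\bar\mu}^2\int P(\mathbf p)\,\hat\Pi_{\bar\mu}(\mathbf n+\mathbf p)\,d^3p+O(\epsilon^3).
$$
The integral is the Born self-energy, up to sign convention.

The Rayleigh anomalies are thus included only at the Born level. The bound (6) does not resolve the Rayleigh linewidth, and it is not small when the disorder is strong and $qa\lesssim1$. We have not evaluated $K$ or compared with measured spectra. Such a comparison would also need the atomic-scale bending of the dispersion, which lies outside the continuum model.

## III. Conclusion

Expanding about the local modulus gives an approximation to the averaged elastic Green function with a proved error bound. In continuous media it yields the exact short-wavelength weight, line shape and polarization content of the secondary feature at any finite contrast. In two-phase media the feature is fixed by the specific surface and one planar interface problem. The covariance bounds the weight of the mixing at every wavevector, but it does not determine the spectrum.

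## Appendix A

*a. Weighted estimates.* Let $R=(H-z)^{-1}$ for one realization, and let $H_m,R_m$ refer to the homogeneous medium. Define
$$
w=e^{\theta\sqrt{1+\eta^2|\mathbf x|^2}},\qquad (u,v)=\eta^3\!\int\bar u\cdot v\,d^3x,\qquad \|u\|_l^2=(w^lu,w^lu).
$$
Bounded functions have $\|u\|_{-1}\le K\sup|u|$.

We use the Combes–Thomas argument [15]. Korn's inequality and the spectral theorem give $\|R\|_{H^{-1}\to H^1}\le K/\eta$. Since $|\nabla\ln w|\le\theta\eta$, conjugation by $w^l$ with $|l|\le10$ changes $H$ by at most $K\theta\eta$ as a map from $H^1$ to $H^{-1}$. For small $\theta$, a Neumann series then gives the same resolvent bound, with uniqueness, in each weighted space. In particular the operators
$$
T=B\mathcal ER\mathcal E^*,\qquad T_m=B\mathcal ER_m\mathcal E^*
$$
have norm at most $K/\eta$ for each $\|\cdot\|_l$, and $\partial_mT_m=-T_m^2$.

The stationary solution in Eq. (2) almost surely lies in the weighted $H^1$ space with $l=-1$. It therefore equals $Rf$. Choose $\chi\propto w^{-11}$ with $(\chi,1)=1$. Stationarity gives
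$$
G=\langle\Phi\rangle,\qquad\Phi=(\chi f,Rf).
$$

Put $F=B\mathcal Ef=i\sigma e^{i\mathbf n\cdot\mathbf x}$ and $L_m=\mathcal ER_m(\bar z)\chi f$. The field $(H_m-\bar z)\chi f-\bar g_m^{-1}\chi f$ is bounded by $K\eta\chi$. Applying $R_m(\bar z)$ gives $\|L_m\|_{10}\le K/d$. Differentiating the resolvent gives
$$
\partial_m(L_m,\cdot)=-(L_m,T_m\,\cdot),\qquad\partial_m(g_mF)=-g_mT_mF . \tag{A1}
$$
Hence
$$
\|\partial_m^j(\bar g_mL_m)\|_{10}\le K d^{-2}\eta^{-j},\qquad j=0,1,2. \tag{A2}
$$
Spatial derivatives commute with $R_m$, so Sobolev's inequality also gives $|L_m|\le K\eta^{-N}w^{-10}$ pointwise.

The kernel of $R_m$ is
$$
m^{-1}\Psi_T\mathbf 1+z^{-1}\nabla\nabla(\Psi_T-\Psi_L),\qquad\Psi_J=\frac{e^{i\sqrt z|\mathbf x|/c_J}}{4\pi|\mathbf x|},\quad\operatorname{Im}\sqrt z>0 .
$$
Thus $T_m$ is a local term plus a principal-value convolution. Decreasing $\theta$ if necessary, its kernel, the kernel $\Pi_m$ and their $m$-derivatives are bounded for $\mathbf x\ne0$ by
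$$
K\eta^{-N}|\mathbf x|^{-3}e^{-\theta\eta|\mathbf x|}. \tag{A3}
$$
In particular, the integral in Eq. (4) converges absolutely.

*b. Proof of Result 1.* Set $V=\mu-\mu(0)$, so that $|V|\le Xw$. For $m=\mu(0)$, three applications of the resolvent identity give
$$
\Phi=g_m-g_m(L_m,VF)+g_m(L_m,VT_mVF)-g_m(L_m,VTVT_mVF). \tag{A4}
$$
Each factor $V$ costs a factor $X$ and lowers $l$ by one. The last term is therefore at most $KX^3/(d^2\eta^2)$. Below, $\simeq$ means equality up to the right side of Eq. (6).

We shall twice change the reference modulus. If $m$ lies between $\mu(0)$ and $\mu(\mathbf x)$, then $1\le w^2\min\{1,X^2/(m-\mu(0))^2\}$. The minimum has integral $4X$ over $m$. Hence, for $\psi\ge0$,
$$
\int d^3x\left|\int_{\mu(0)}^{\mu(\mathbf x)}\psi(\mathbf x,m)\,dm\right|\le4X\sup_{m\in I}\int w^2\psi(\mathbf x,m)\,d^3x . \tag{A5}
$$

Consider first the linear term. Write $g_m(L_m,VF)=\int\Xi_1(\mathbf x,m)V\,d^3x$, where $\Xi_1=\eta^3g_m\bar L_m:F$ is a deterministic function of $(\mathbf x,m)$. By stationarity and isotropy, the law of the pair $(\mu(0),\mu(\mathbf x))$ is symmetric. Therefore
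$$
-\langle\Xi_1(\mathbf x,\mu(0))\,V\rangle=\tfrac12\left\langle[\Xi_1(\mathbf x,\mu(\mathbf x))-\Xi_1(\mathbf x,\mu(0))]\,V\right\rangle .
$$
Expand the difference to first order about $\mu(0)$. The remainder is controlled by (A5), with $\psi=V^2|\partial_m^2\Xi_1|$, and by (A2). Using (A1), we find at $m=\mu(0)$
$$
-\langle g_m(L_m,VF)\rangle\simeq-\tfrac12\left\langle g_m\big(L_m,(V^2T_m+T_mV^2)F\big)\right\rangle .
$$

This combines with the quadratic term of (A4) into the double commutator $V^2T_m-2VT_mV+T_mV^2$. For any fixed $m\in I$, its action on $F$ is
$$
e^{i\mathbf n\cdot\mathbf x}Y_m(\mathbf x)=\int[\mu(\mathbf x)-\mu(\mathbf y)]^2\,T_m(\mathbf x-\mathbf y)F(\mathbf y)\,d^3y .
$$
The local part of $T_m$ cancels. By (A3) and the integrability hypothesis, the integral and its $m$-derivative converge absolutely in the mean, uniformly in $m$. The field $Y_m$ is stationary. Its commutator form gives
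$$
\|Y_m\|_{-3}\le KX^2/\eta,\qquad\|\partial_mY_m\|_{-3}\le KX^2/\eta^2 .
$$

Let $\Xi_2(\mathbf x,m)=\eta^3g_m\bar L_m(\mathbf x):Y_m(\mathbf x)\,e^{i\mathbf n\cdot\mathbf x}$. Then
$$
G-\langle g_{\mu(0)}\rangle\simeq-\tfrac12\int\langle\Xi_2(\mathbf x,\mu(0))\rangle\,d^3x\simeq-\tfrac12\int\langle\Xi_2(\mathbf x,\mu(\mathbf x))\rangle\,d^3x .
$$
The second step is (A5) with $\psi=|\partial_m\Xi_2|$.

By stationarity, the pair $(\mu(\mathbf x),Y_{\mu(\mathbf x)}(\mathbf x))$ may now be replaced by its value at the origin. The integral over $\mathbf x$ is then explicit, because for a constant symmetric tensor $\Theta$
$$
(L_m,\Theta e^{i\mathbf n\cdot\mathbf x})=(\chi f,R_m\mathcal E^*\Theta e^{i\mathbf n\cdot\mathbf x})=-ig_m\,\mathbf e\cdot\Theta\mathbf n .
$$
Finally, $\mathbf e\cdot(\hat T_m\sigma)\mathbf n=\hat\Pi_m$, so that
$$
-i\,\mathbf e\cdot Y_m(0)\mathbf n=\int[\mu(\mathbf y)-\mu(0)]^2\,\Pi_m(\mathbf y)\,e^{i\mathbf n\cdot\mathbf y}d^3y .
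$$
This proves $G\simeq G_{\rm LBA}$. ∎

## Appendix B

*a. Proof of Result 2.* In this paragraph norms are root-mean-square norms. Let $\mathcal S=(1-\nabla^2)^{-1}$, whose kernel is $e^{-|\mathbf x|}/4\pi|\mathbf x|$. Both $(1-\mathcal S)^2$ and $-\nabla^2\mathcal S^2$ are at most $1-\mathcal S$. Hence, if $\psi$ is a function of $\mu(\mathbf x)$ with Lipschitz constant $\operatorname{Lip}\psi$,
$$
\|(1-\mathcal S)\psi\|^2,\ \|\nabla\mathcal S\psi\|^2\le\langle\psi(1-\mathcal S)\psi\rangle\le(\operatorname{Lip}\psi)^2\Delta^2 . \tag{B1}
$$

Take $\psi_j=M_\mu^{-j}$ and $u_j=(\mathcal S\psi_j)f$, so that $u_0=f$. Put $\Sigma=C_\mu(\mathbf n\otimes\mathbf n)$, which satisfies $\Sigma\mathbf n=M_\mu\mathbf n$. The stress of $u_{j+1}$ is $e^{i\mathbf n\cdot\mathbf x}[i\mathcal S(\Sigma\psi_{j+1})+r_j]$, where
$$
r_j=i(1-\mathcal S)(\Sigma\psi_{j+1})-i\Sigma(1-\mathcal S)\psi_{j+1}+C_\mu\,\mathrm{sym}(\nabla\mathcal S\psi_{j+1}\otimes\mathbf n).
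$$
Taking the divergence gives, in the weak sense,
$$
Hu_{j+1}=u_j-ie^{i\mathbf n\cdot\mathbf x}\,\nabla\cdot\mathcal S(\Sigma\psi_{j+1})+\mathcal E^*(e^{i\mathbf n\cdot\mathbf x}r_j).
$$

Let $P_0$ be the spectral projection of $H$ on $[0,s_0]$. Ellipticity gives $\|P_0\mathcal E^*\|\le K$. By (B1),
$$
\|P_0u_j\|\le s_0\|P_0u_{j+1}\|+K(j+1)M_-^{-j}\Delta .
$$
Since $s_0^j\|u_j\|\le(s_0/M_-)^j\to0$, iteration yields $\|P_0f\|\le K\Delta(1-s_0/M_-)^{-2}$. Its square is Eq. (7). ∎

*b. Passage to real frequencies.* We use the Helffer–Sjöstrand formula [16]. For every $N$, the function $\varphi$ has a compactly supported extension $\tilde\varphi$ to the strip $\operatorname{Re}z\in\operatorname{supp}\varphi$, $|\operatorname{Im}z|\le1$, with $\bar\partial\tilde\varphi=O(\eta^N)$. For $\psi$ analytic near this strip,
$$
\frac1\pi\int\bar\partial\tilde\varphi\,\frac{\psi(z)}{s-z}\,d^2z=\varphi(s)\psi(s),\qquad\int\bar\partial\tilde\varphi\,\psi\,d^2z=0 . \tag{B2}
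$$
Pointwise limits in $z$ that are dominated by a power of $1/\eta$ thus pass to $\int\varphi\,d\nu_q$. When $\varphi$ is supported in the window, every $g_m$ is analytic near the strip.

*c. Proof of Result 3.* Summing (8) over balls of radius $j/(\eta q)$, $j=1,2,\dots$, gives
$$
\langle X^4\rangle^{1/4}=O\big((\eta qa)^{-h}\big).
$$
Apply Result 1, and use (9) at each $\mathbf x$ in Eq. (4). Equations (8) and (A3) provide domination, with a bound polynomial in $1/\eta$. Thus
$$
(qa)^{2h}\,[G-\langle g_{\mu(0)}\rangle]\to-\frac12\int D(dm)\,g_m^2\int|\mathbf x|^{2h}\,\Pi_m(\mathbf x)\,e^{i\mathbf n\cdot\mathbf x}d^3x . \tag{B3}
$$

For $h<1$, insert the identity
$$
|\mathbf x|^{2h}=2\Lambda_h\int(1-\cos\mathbf p\cdot\mathbf x)\,|\mathbf p|^{-3-2h}d^3p . \tag{B4}
$$
By Fubini's theorem the limit (B3) equals
$$
\Lambda_h\int D(dm)\,g_m^2\int\frac{\frac12\hat\Pi_m(\mathbf n+\mathbf p)+\frac12\hat\Pi_m(\mathbf n-\mathbf p)-\hat\Pi_m(\mathbf n)}{|\mathbf p|^{3+2h}}\,d^3p .
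$$
The numerator is at most $K\eta^{-N}\min(1,|\mathbf p|^2)$, so (B2) may be applied under the integrals. Since $\sigma=\gamma\mathbf 1+2\mathbf n\mathbf n$,
$$
\hat\Pi_m(\mathbf k)=\sum_{J}\frac{k^2A_J(\xi)}{c_J^2k^2-z},\qquad\xi=\hat{\mathbf k}\cdot\mathbf n .
$$
The terms $\hat\Pi_m(\mathbf n)$ and $\langle g_{\mu(0)}\rangle$ are analytic on the strip and drop out. The limit in Eq. (11) is therefore
$$
\Lambda_h\int D(dm)\sum_J\int\frac{k^2A_J(\xi)\,\varphi(c_J^2k^2)}{|\mathbf k-\mathbf n|^{3+2h}\,(M_m-c_J^2k^2)^2}\,d^3k .
$$
This converges absolutely, because $1-\xi^2\le|\mathbf k-\mathbf n|^2$ and $\varphi(M_mk^2)$ vanishes near $k=1$. The substitution $s=c_J^2k^2$ gives Eqs. (10) and (11).

For $h=1$, the limit (B3) is $\frac12\int D(dm)\,g_m^2\,\nabla_k^2\hat\Pi_m(\mathbf n)$. Its L part is analytic on the strip. The numerator $k^2A_T$ vanishes to second order at $\mathbf n$ and has Laplacian 16 there. The T part is thus $8\int D(dm)\,g_m^2/(m-z)$, which gives Eq. (11).

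To prove Eq. (12), take $m=\mu(0)$ and insert
$$
Rf=g_mf-g_mR_m\mathcal E^*VF+g_mR\,\mathcal E^*VT_mVF
$$
into the Helffer–Sjöstrand representation of $u_\varphi$. The first term contributes zero. The last contributes $O((qa)^{-2h})$ to the root-mean-square $H^1$ norm on the unit ball. By stationarity, the averages in Eq. (12) may be computed on that ball.

The curl of the contribution of the middle term is $e^{i\mathbf n\cdot\mathbf x}\int\kappa_m(\mathbf x-\mathbf y)V(\mathbf y)\,d^3y$, where
$$
\hat\kappa_m(\mathbf p)=-i\,(\mathbf k\times\sigma\mathbf k)\,\frac{\varphi(mk^2)}{M_m-mk^2},\qquad\mathbf k=\mathbf n+\mathbf p .
$$
The kernel $\kappa_m$ is a Schwartz function, smooth in $m$, with zero integral. The squared modulus of this curl is therefore
$$
-\frac12\iint\bar\kappa_m(\mathbf x-\mathbf y)\cdot\kappa_m(\mathbf x-\mathbf y')\,[\mu(\mathbf y)-\mu(\mathbf y')]^2\,d^3y\,d^3y' .
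$$
By (8), replacing $m=\mu(0)$ with $\mu(\mathbf y)$ changes the average by $O((qa)^{-3h})$. After multiplication by $(qa)^{2h}$, Eqs. (9) and (B4) give the limit
$$
\Lambda_h\int D(dm)\int|\hat\kappa_m|^2\,|\mathbf p|^{-3-2h}d^3p
$$
for $h<1$. For $h=1$ the limit is $\int D(dm)\,|\nabla\hat\kappa_m(0)|^2$. Since $|\mathbf k\times\sigma\mathbf k|^2=k^4A_T$, this is the first line of Eq. (12).

The second line follows in the same way from the symbol $-i(\mathbf k\cdot\sigma\mathbf k)\,\varphi(M_mk^2)/(M_m-M_mk^2)$, which vanishes near $\mathbf p=0$. ∎

## Appendix C

*a. Reduction of Result 4 to a planar interface.* Let $\Omega$ be the region occupied by phase 1 in the rescaled coordinates, and let $\partial^*\Omega$ be its reduced boundary. Define
$$
\mathcal F[\Omega]=\Phi-(\chi,g_{\mu(\cdot)}),\qquad\mathcal P[\Omega]=\int_{\partial^*\Omega}w^{-2}\,dS .
$$
Then $\langle\mathcal F\rangle=G-\phi_1g_1-\phi_2g_2$.

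For either choice $m=\mu_j$, with $V=\mu-m$, the resolvent identity gives
$$
\Phi=g_m-g_m(L_m,VF)+g_m(VL_m,TVF).
$$
The last term is at most $K\eta^{-2}\|VL_m\|_1\|VF\|_{-1}$. The pointwise bound on $L_m$ then gives
$$
|\mathcal F|\le K\eta^{-N}\min_j\int_{\{\mu\ne\mu_j\}}w^{-2}\,d^3x\le K\eta^{-N-1}\,\mathcal P . \tag{C1}
$$
The second step is Cheeger's inequality for the log-concave density $w^{-2}$ [17]. It bounds the smaller of the weighted volumes of a set and its complement by a constant times the weighted perimeter. By scaling, the constant is $K/\eta$.

The rescaled interface has mean area $s_V/q$ per unit volume. Write $\mathcal F=(\mathcal F/\mathcal P)\int_{\partial^*\Omega}w^{-2}dS$ and apply the refined Campbell theorem [18]:
$$
\langle\mathcal F\rangle=\frac{s_V}q\int d^3x\,w(\mathbf x)^{-2}\left\langle\frac{\mathcal F}{\mathcal P}[\Omega+\mathbf x]\right\rangle_0 . \tag{C2}
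$$
Here $\langle\cdot\rangle_0$ is the Palm average, which places the origin at a typical point of the reduced boundary.

At every such point De Giorgi's theorem applies [19]. As $q\to\infty$, the set $\Omega$ converges locally in measure to a half-space, and its area measure converges locally weakly to that of the bounding plane. By isotropy, the normal is uniformly distributed.

Almost surely, the rescaled area within radius $\ell$ is $O(\ell^2+\ell^5)$, uniformly for large $q$. At small physical radii this follows from the same theorem. At large radii it follows from $s_V<\infty$ and the Borel–Cantelli lemma. The tails of $\mathcal P$ are therefore negligible, and $\mathcal P$ converges to its positive half-space value.

The functional $\mathcal F$ converges as well. With primes denoting the half-space,
$$
\Phi-\Phi'=-\big(\mathcal ER(\bar z)\chi f,\,(\mu-\mu')B\mathcal ER'f\big).
$$
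The first factor is bounded in $\|\cdot\|_1$. The second tends to zero in $\|\cdot\|_{-1}$ by dominated convergence. By (C1), we may now pass to the limit in (C2).

For a half-space, $\psi=\bar f\cdot(R'f-g_{\mu'}f)$ depends only on the signed distance $t$ from the plane. In (C2), integrate first over translations parallel to the plane, which cancels $\mathcal P$. Then integrate over normal translations and use $(\chi,1)=1$. This gives
$$
q\langle\mathcal F\rangle\to\frac{s_V}2\int_{-1}^1d\xi\int_{-\infty}^{\infty}\psi(t)\,dt . \tag{C3}
$$

*b. Solution of the planar problem.* Use tangential and normal coordinates $(y,t)$, with $\mathbf n=(p,\xi)$ and phase $j$ in $\varsigma_jt>0$. In that phase $R'f=g_jf+u_j$, where $u_j$ is a combination of
$$
(ip,-\varsigma_j\alpha_j)\,e^{ipy-\alpha_j|t|},\qquad(\varsigma_j\beta_j,ip)\,e^{ipy-\beta_j|t|}.
$$
These waves are independent, because $\alpha_j\beta_j$ is not real and hence $Q_j\ne0$. At the origin, their outward tractions are respectively
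$$
\big(2i\mu_jp\alpha_j,\,-\varsigma_j(2\mu_jp^2-z)\big),\qquad\big(\varsigma_j(2\mu_jp^2-z),\,2i\mu_jp\beta_j\big).
$$
The outward traction of $u_j$ is thus $Z_ju_j(0)$, with $Z_j$ as in Eq. (13). Green's identity gives
$$
\operatorname{Im}\big[\bar u_j(0)\cdot Z_ju_j(0)\big]=-\operatorname{Im}z\int|u_j|^2dt ,
$$
so $Z_1+Z_2$ is invertible.

The outward traction of $f$ is $\boldsymbol\tau_j=-i\varsigma_j(2\mu_jp\xi,\,M_j-2\mu_jp^2)$. Let $\mathbf U=g_j\mathbf n+u_j(0)$ be the common displacement at the interface. The balance of tractions and Green's identity read
$$
(Z_1+Z_2)\mathbf U=\sum_jg_j(Z_j\mathbf n-\boldsymbol\tau_j),
$$
$$
\int_{\varsigma_jt>0}\bar f\cdot u_j\,dt=g_j(Z_j^{\mathsf T}\mathbf n-\bar{\boldsymbol\tau}_j)\cdot(\mathbf U-g_j\mathbf n).
$$

Now use $p^2=Q_j+\alpha_j\beta_j$ and $g_j^{-1}=M_j(\alpha_j^2+\xi^2)$. The vector $g_j(Z_j\mathbf n-\boldsymbol\tau_j)$ equals the $j$th term of $\mathbf v_+$ plus $(0,i\varsigma_j)$. Likewise, $g_j(Z_j^{\mathsf T}\mathbf n-\bar{\boldsymbol\tau}_j)$ equals the $j$th term of $\mathbf v_-$ minus $(0,i\varsigma_j)$. The constant vectors cancel in the sums over $j$. Moreover,
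$$
\mathbf n\cdot Z_j\mathbf n=\frac z{Q_j}(\alpha_jp^2+\beta_j\xi^2),\qquad\bar{\boldsymbol\tau}_j\cdot\mathbf n=i\varsigma_jM_j\xi .
$$
Therefore
$$
\int\psi\,dt=b(z,\xi)+i\xi\sum_j\varsigma_jM_jg_j^2 .
$$
The last term is odd in $\xi$ and drops out of (C3). This proves Eq. (15).

By (C1) and (C2), $q|\langle\mathcal F\rangle|\le Ks_V\eta^{-N}$, so (B2) applies. Green's formula in the two half-planes turns the limiting Helffer–Sjöstrand integral into the boundary value (16). ∎
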